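\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\CC{\mathbb{C}}
\def\bA{\mathbb{A}}
\def\bB{\mathbb{B}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}
\newcommand{\bw}{{\textstyle\bigwedge}}

\title{Minimal resolutions of points on general curves below the Clifford line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $C\subset \PP^r$ be a smooth complex curve of genus $g$ and degree $d$, and let $\Gamma\subset C$ be a general set of $\gamma\geq d\cdot \mathrm{reg}(C)+1-g$ points. Put $u:=1+\lfloor \frac{\gamma+g-1}{d}\rfloor$. The Betti diagrams of $\Gamma$ and $C$ differ only in the rows $u-1$ and $u$, whose entries satisfy
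$$b_{i+1,u-1}(\Gamma)-b_{i,u}(\Gamma)=\binom{r}{i}\Bigl(du-\gamma+1-g-\frac{id}{r}\Bigr).$$
The \emph{Minimal Resolution Conjecture} (MRC) for $C$, formulated in \cite{Mus} and \cite{FMP}, asks that for every $i$ and $\gamma$ one of the two terms on the left be zero, so that this formula determines both rows.

For a general embedding of a curve with general moduli, Aprodu, Farkas and Ortega \cite{AFO} proved MRC when $d\equiv 0,\pm 1 \bmod r$, and in a large part of the range $d\geq 2r$. Farkas and Larson (\cite{FL} Theorem 1.1) then proved it for all $g\geq 1$ and $d\geq 2r$. Below the \emph{Clifford line} $d=2r$ there are counterexamples, see \cite{P} and \cite{FMP}. Setting
$$e:=2r-d,$$
it is shown in the introduction of \cite{FL} that MRC fails for every curve with $r\leq ge$. For $g=1$ the conjecture follows from Atiyah's classification of vector bundles (see \cite{AFO} Proposition 1.3), and the line $e=1$ is covered by \cite{AFO}. This leaves the region $g\geq 2$, $e\geq 2$, $r>ge$, about which these papers give no information. We prove that the known obstruction describes the boundary of MRC up to a factor of about two.

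\begin{thm}\label{main}
Let $g\geq 2$ and $d=2r-e$ with $e\geq 1$. The Minimal Resolution Conjecture holds for a general embedding $C\hookrightarrow \PP^r$ of degree $d$ of a general curve of genus $g$, provided that
\begin{equation}\label{hyp}
\frac{r}{e}>2g+\Bigl\lceil \frac{g-1}{e}\Bigr\rceil .
\end{equation}
In particular, it holds whenever $r\geq (2g+1)(2r-d)+g-1$.
\end{thm}

Thus in every genus MRC persists in a whole sector of the $(d,r)$-plane below the Clifford line. For $r$ large it holds at each slope $\frac dr>2-\frac{1}{2g+1}$, while it fails at slopes $\frac dr\leq 2-\frac1g$. Combining Theorem \ref{main} with the results of \cite{FL} quoted above, we locate the first degree in which the conjecture breaks down.

\begin{cor}
Let $g\geq 2$ and $r\geq 3g$, and let $d_0$ be the largest degree for which MRC fails for a general curve of genus $g$ in $\PP^r$. Then
$$\frac{r-g+1}{2g+1}<2r-d_0\leq \Bigl\lceil \frac rg\Bigr\rceil .$$
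\end{cor}

The optimal statement would be that MRC holds precisely when $r>ge$. We neither prove nor disprove this: the range $g<\frac re\leq 2g+\lceil \frac{g-1}{e}\rceil$ with $e\geq 2$ is not decided here.

\vskip 4pt

By \cite{FMP}, MRC amounts to a generic vanishing statement, of the kind introduced by Raynaud \cite{R}, for the exterior powers of the kernel bundle $M_V=\Omega^1_{\PP^r|C}(1)$. Both \cite{AFO} and \cite{FL} deal with fractional slopes by passing to a semistable bundle on an elliptic curve. We also use an elliptic curve, and we account for the remaining genus by $g-1$ cusps, in the spirit of \cite{EH}. When $d<2r$, each cusp produces a destabilizing summand of degree $2$ in the pull-back of $M_V^{\vee}$, so the vanishing cannot be read off from the normalization. In Section 1 we compute a finer limit, in which each cusp imposes a condition on polar parts. In Section 3 we study these conditions on a Tate curve. A differential operator removes them, and the non-archimedean maximum principle then reduces the vanishing to a statement of linear algebra, proved in Section 2.

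The description of bundles on a Tate curve by $q$-difference equations, or as direct images of line bundles, is classical, see \cite{O}, \cite{PR} and \cite{GUZ}. For rigid analytic foundations we refer to \cite{FP}.

\section{Kernel bundles on cuspidal elliptic curves}

Throughout the paper we assume (\ref{hyp}) and set
$$n:=g-1,\qquad N:=r-n,\qquad \mu:=\frac er .$$
Then $d>2g-2$, $d\geq r+g$ and $N>e$. Let $C$ be embedded by the linear series $(L,V)$. By \cite{FMP} Corollary 1.8, MRC holds if and only if $H^0(C,\bw^iM_V\otimes \xi)=0$ for $1\leq i\leq r-1$ and a general $\xi$ of degree $g-1+\lfloor \frac{id}{r}\rfloor$. Since $\bw^{r-i}M_V=\bw^iM_V^{\vee}\otimes L^{\vee}$, this is equivalent to requiring, for $1\leq i\leq r-1$, that
\begin{equation}\label{van}
H^0\bigl(C,\bw^iM_V^{\vee}\otimes \xi\bigr)=0\quad\text{for a general $\xi$ of degree } g-1-2i+\lfloor i\mu\rfloor .
\end{equation}
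The quadruples $(C,L,V,\xi)$ form an irreducible family defined over $\mathbb Q$. We may therefore check (\ref{van}) over any algebraically closed field $K$ of characteristic zero, and for one $i$ at a time.

\vskip 4pt

Let $E$ be an elliptic curve with a non-zero invariant derivation $\partial$ and distinct points $x_1,\ldots,x_n$. At each $x_l$ we denote by $z$ the formal parameter with $\partial z=1$. Let $\zeta$ be a line bundle on $E$, with a chosen generator near each $x_l$. Let $R$ be a vector bundle of rank $N$ and degree $2N-e$, with sections $\sigma_0,\sigma_1,\ldots,\sigma_N$ such that $\sigma_1,\ldots,\sigma_N$ form a basis of the fibre at every $x_l$. We write $\sigma_0=\sum_{s=1}^N\varphi_s\sigma_s$ with rational functions $\varphi_s$, and define global sections of $R$ by
$$b_l:=\sigma_0-\sum_{s=1}^N\varphi_s(x_l)\,\sigma_s,\qquad v_l:=\sum_{s=1}^N(\partial\varphi_s)(x_l)\,\sigma_s .$$
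The bundle $Q:=R\oplus\bigoplus_{l=1}^n\OO_E(2x_l)$ has rank $r$ and degree $d$. Let $\rho_l$ be the canonical section of $\OO_E(2x_l)$, and let $U$ be the $K$-span of $\sigma_1,\ldots,\sigma_N,\rho_1,\ldots,\rho_n$. A meromorphic section of $\bw^iQ\otimes\zeta$ has an expansion in $(\bw^iU)((z))$ at each $x_l$.

\begin{defn}
A meromorphic section of $\bw^iQ\otimes \zeta$ is \emph{admissible} if it is regular away from the points $x_l$ and its expansion at each $x_l$ lies in
$$\cL_l:=(\bw^iU)[[z]]+z^{-1}(\rho_l-v_l)\wedge \bw^{i-1}U+z^{-2}(\rho_l+v_l)\wedge\bw^{i-1}U .$$
\end{defn}

For $S\subset\{1,\ldots,n\}$ put $\rho_S:=\bigwedge_{l\in S}\rho_l$. Any meromorphic section can be written uniquely as $\omega=\sum_S\rho_S\wedge\omega_S$, where $\omega_S$ is a meromorphic section of $\bw^{i-|S|}R\otimes\zeta$.

\begin{lem}\label{top}
If $\omega$ is admissible and $S$ is maximal with $\omega_S\neq 0$, then $\rho_S\wedge\omega_S$ is a regular section of $\bw^iQ\otimes\zeta$.
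\end{lem}
\begin{proof}
For $l\in S$, the section $\omega_S$ has at most a double pole at $x_l$, where $\rho_l$ has a double zero. Let $l\notin S$. Each polar coefficient of $\omega$ at $x_l$ has the form $(\rho_l\pm v_l)\wedge\omega'$, and we may take $\omega'$ free of $\rho_l$. From $\omega_{S\cup\{l\}}=0$ we get $\omega'_S=0$, so $\omega_S$ has no pole at $x_l$.
\end{proof}

\begin{prop}\label{cusp}
Assume that $R$ is globally generated, that $\deg\zeta=\lfloor i\mu\rfloor-2i$, and that $\bw^iQ\otimes\zeta$ has no non-zero admissible section on $E$. Then (\ref{van}) holds for a general $(C,L,V)$.
\end{prop}
\begin{proof}
We call two subspaces of $(\bw^iU)((z))$ \emph{of the same size} if their intersection has the same finite codimension in both. The space $\cL_l$ and the completed stalk of $\bw^iQ$ are of the same size, as both contain $(\bw^iU)[[z]]$ with codimension $2\binom{r-1}{i-1}$. In particular, the absence of admissible sections is an open condition on $(\sigma_0,\ldots,\sigma_N)$. We may thus assume that these $N+1$ sections generate $R$.

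\vskip 3pt

{\em Step 1. A family of bundles on a cuspidal curve.} Let $\nu:E\to X$ create an ordinary cusp at each $x_l$, so that $p_a(X)=g$. Let $\wp_l=z^{-2}+O(z^2)$ be the Weierstrass function with pole at $x_l$. For $\eps\in K^*$ put
$$\sigma^{\eps}:=\eps^{-3}\sigma_0+\sum_{k=1}^n\wp_k\rho_k .$$
The space $U$ and the section $\sigma^\eps$ generate $Q$. Let $Q_\eps\subset\nu_*Q$ be the $\OO_X$-submodule they generate. Near $x_l$, the defining equation of $\sigma^{\eps}$ expresses $\rho_l$ in terms of the other $r$ generators, with coefficients divisible by $z^2$. Hence $Q_\eps$ is locally free and $\nu^*Q_\eps=Q$. Being generated by $r+1$ sections, $Q_\eps$ is dual to the kernel of a surjection $\OO_X^{\oplus(r+1)}\to\det Q_\eps$.

Let $\xi_\eps\subset\nu_*\zeta(\sum x_l)$ be the line bundle on $X$ which agrees with $\zeta$ away from the cusps, and whose completed stalk at each cusp is
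$$D_\eps:=K\cdot(1+\eps z^{-1})+zK[[z]].$$
Its degree is $\deg\zeta+g-1$. It is enough to show that $H^0(X,\bw^iQ_\eps\otimes\xi_\eps)=0$ for general $\eps$. Indeed, line bundles extend to a smoothing of $X$, the sections of $\det Q_\eps$ extend because $d>2g-2$, and the vanishing is an open condition.

\vskip 3pt

{\em Step 2. The limit $\eps\to 0$.} Let $g_\eps$ be the meromorphic automorphism of $Q$ which is the identity on $R$ and sends $\rho_k$ to $\rho_k+\eps^{-1}b_k$ for all $k$. It has determinant $1$ and is regular away from the points $x_k$. Let $\cL_{l,\eps}$ be the image under $g_\eps$ of the completed stalk of $\bw^iQ_\eps\otimes\xi_\eps$ at the $l$-th cusp. This space is of the same size as $\cL_l$, and it lies between $z^c(\bw^iU)[[z]]$ and $z^{-c}(\bw^iU)[[z]]$ for some $c$ independent of $\eps$. By semicontinuity, it suffices to show that its limit in the corresponding Grassmannian contains $\cL_l$, and hence equals $\cL_l$.

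The module $g_\eps Q_\eps$ contains $\sigma_1,\ldots,\sigma_N$, as well as the elements
\begin{equation}\label{rhok}
g_\eps(\rho_k-\eps^2\sigma^\eps)+\eps^{-1}\sum_s\varphi_s(x_k)\sigma_s=\rho_k-\eps^2\sum_j\wp_j\,g_\eps(\rho_j)=\rho_k+O(\eps).
\end{equation}
Since $D_\eps$ tends to $K[[z]]$, the limit contains $(\bw^iU)[[z]]$.

Let $F$ be the completed stalk of $Q_\eps\otimes\xi_\eps$. It contains $D_\eps U$ and $z^{-1}\rho_l$, and $g_\eps F$ contains $D_\eps\sigma_s$ for $s\geq 1$. We expand $b_l=zv_l+z^2v'+z^3v''+\cdots$ and use that $1\equiv-\eps z^{-1} \bmod D_\eps$. Reducing $g_\eps(z^{-1}\rho_l)$ modulo the spaces $D_\eps\sigma_s$ gives
$$z^{-1}(\rho_l-v_l)\in g_\eps F.$$
Next, reducing $(1+\eps z^{-1})\sigma^\eps$ modulo $D_\eps U$ shows that $F$ contains
$$(z^{-2}+\eps z^{-3})\rho_l-z^{-1}(\eps^{-1}v_l+\eps^2\rho'),\qquad\text{where } \rho':=\sum_{k\neq l}(\partial\wp_k)(x_l)\rho_k .$$
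When we apply $g_\eps$, the two terms in $\eps^{-1}z^{-1}v_l$ cancel. Moreover, $\eps^{-1}(1+\eps z^{-1})(v'+zv''+\cdots)$ is congruent to $-\eps z^{-1}v''$ modulo the spaces $D_\eps\sigma_s$. Hence
$$z^{-2}(\rho_l+v_l)+O(\eps)\in g_\eps F.$$
Wedging these two elements of $g_\eps F$ with the $\sigma_s$ and with the elements (\ref{rhok}), we find the rest of $\cL_l$ in the limit.
\end{proof}

\section{A transversality statement in the exterior algebra}

This section is pure linear algebra. The weights, types and matrices introduced here will serve in Section 3 to define the bundle $R$ and its sections. We fix an integer $t$ with $1\leq t\leq e-1$.

\subsection{Weights and types.} Set
$$\eta:=\frac{g\mu}{2},\qquad m:=n+\Bigl\lceil\frac ne\Bigr\rceil,\qquad w_*:=\frac{1-(m+2)\mu}{2}.$$
The hypothesis (\ref{hyp}) reads $(g+m+1)\mu<1$. Together with $g\geq 2$, it gives
\begin{equation}\label{eta}
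\mu\leq\eta<\frac14\qquad\text{and}\qquad w_*>\eta-\frac\mu2 .
\end{equation}
For $s=1,\ldots,N$, the numbers $\eta+(s-1)\mu$ run from $\eta$ to $e-\eta$. We call the integral part of this number the \emph{period} of $s$, and its fractional part $w_s$ the \emph{weight} of $s$. Thus $w_1=\eta$ and $w_N=1-\eta$. We put $\beta_s:=1$ if $s$ is the last index of its period, and $\beta_s:=0$ otherwise. Indices are read modulo $N$.

The \emph{position} of $s$ is the integer $\lfloor (w_s-w_*)/\mu\rfloor$. By (\ref{eta}), each of the $e$ periods contains exactly one index in each of the positions $0,1,\ldots,m+1$. In the period $p$, starting from position $1$, we give consecutive indices the \emph{types} $1,\ldots,n$ in increasing order, using the type $l$ twice if $l\equiv p \bmod e$ and once otherwise. This takes at most $m$ positions. All earlier indices of the period get type $0$, and all later ones get type $g$. For $1\leq l\leq n$ let
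$$\Omega_l:=\{s: s\text{ or }s+1\text{ has type }l\},\qquad \Omega:=\Omega_1\cup\cdots\cup\Omega_n .$$
If $s$ has type $k$, the construction gives
\begin{equation}\label{ineq}
\begin{gathered}
w_s\geq w_*+k\mu\ \text{ if }k\geq 1,\qquad 1-w_s\geq w_*+(g-k)\mu\ \text{ if }k\leq n,\\
\beta_s=0\ \text{ and }\ w_s,w_{s+1}\in[w_*,1-w_*]\ \text{ if }s\in\Omega,\\
w_s\geq 1-\eta\ \text{ and }\ w_{s+1}\leq\eta\ \text{ if }\beta_s=1 .
\end{gathered}
\end{equation}
The set $\Omega_l$ is a disjoint union of $e$ \emph{intervals}, one in each period. Put $j:=l+\lfloor\frac{l-1}{e}\rfloor$. One interval is \emph{long} and occupies the positions $j-1,j,j+1$. The others are \emph{short}, and each occupies either the positions $j-1,j$ or the positions $j,j+1$.

For every $s$ whose type lies in $\{1,\ldots,n\}$ we choose $\theta_s\in\CC$, so that these numbers together with $1$ are linearly independent over $\mathbb Q$. For arbitrary $s$ we put $\theta_l(s):=0$, $\theta_s$ or $1$, according as the type of $s$ is smaller than, equal to, or larger than $l$.

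\subsection{The operator $M(G)$.} Let $W$ be the complex vector space with basis $\bar f_1,\ldots,\bar f_N$, $\bar\rho_1,\ldots,\bar\rho_n$. We define endomorphisms of $W$, equal to zero on the basis vectors not listed, by
$$X_l(\bar\rho_l):=\bar f_N,\qquad A_l^-(\bar f_s):=\theta_l(s)\bar f_s,\qquad A_l^+(\bar f_s):=\bigl(\theta_l(s+1)+\beta_s\bigr)\bar f_s .$$
These act on $\bw W$ as derivations, whereas elements of $GL(W)$ act as algebra automorphisms. Let $\mathcal G\subset GL(W)$ be the group of maps which fix $\bar f_N$ and all $\bar\rho_l$, preserve the span of $\{\bar f_s\}_{s\in\Omega}$, and rescale each remaining $\bar f_s$. For $G\in\mathcal G$ we consider the following operator on $\bw W$:
$$M(G):=G+2\sum_{l=1}^nX_l\bigl((A_l^+-t)G-GA_l^-\bigr).$$
The operators $X_l$ commute with $\mathcal G$. They take values in $\bar f_N\wedge\bw W$ and vanish on that subspace.

For $0\leq l\leq n$ we define weights $\lambda_l$ on the basis of $W$ by
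$$\lambda_l(\bar f_s):=w_s\ \ (s<N),\qquad\lambda_l(\bar f_N):=w_N+l\mu,\qquad
\lambda_l(\bar\rho_k):=\begin{cases}w_N+(k-1)\mu,&k\leq l,\\ w_N+k\mu,&k>l,\end{cases}$$
and extend them additively to monomials. Passing from $\lambda_{l-1}$ to $\lambda_l$ exchanges the weights of $\bar f_N$ and $\bar\rho_l$. We call an operator on $\bw W$ \emph{$(\lambda,\lambda')$-transverse} if, for every $c\in\mathbb R$, its submatrix with columns the monomials with $\lambda>c$ and rows the monomials with $\lambda'>c$ is invertible. These are finitely many conditions.

\begin{prop}\label{trans}
There exists $G\in\mathcal G$ such that $M(G)$ is $(\lambda_0,\lambda_n)$-transverse.
\end{prop}

We first treat a single value of $l$.

\begin{lem}\label{single}
For each $l$ there exists $G_l\in\mathcal G$, acting only on the span of $\{\bar f_s\}_{s\in\Omega_l}$, such that $M_l:=G_l+2X_l\bigl((A_l^+-t)G_l-G_lA_l^-\bigr)$ is $(\lambda_{l-1},\lambda_l)$-transverse.
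\end{lem}
\begin{proof}
Order $\Omega_l$ totally, compatibly with the weights. We take $G_l=G_-G_+$ with $G_\pm=1+\eps N_\pm$, where the matrix $N_+$ strictly raises this order and $N_-$ strictly lowers it. Then $G_+$ preserves the span of the monomials of weight $>c$, and $G_-$ the span of those of weight $\leq c$. We may therefore replace $M_l$ by
$$G_-^{-1}M_lG_+^{-1}=1+2X_lH,\qquad\text{where } H:=G_-^{-1}A_l^+G_--G_+A_l^-G_+^{-1}-t .$$
Since $A_l^+\bar f_s=A_l^-\bar f_s$ for $s\notin\Omega_l$, the operator $H$ involves only the vectors $\bar f_s$ with $s\in\Omega_l$.

The operator $1+2X_lH$ fixes all monomials except those of the form $\bar\rho_l\wedge y$, with $y$ free of $\bar\rho_l$ and $\bar f_N$. To such a monomial it adds $2\bar f_N\wedge Hy$. Put $c':=c-w_N-(l-1)\mu$. The monomials indexing a column but not a row of our submatrix are the $\bar\rho_l\wedge y$ with $y$ of weight in $(c'-\mu,c']$. Those indexing a row but not a column are the $\bar f_N\wedge y$ for the same $y$. So it is enough to arrange the following.

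\vskip 3pt
\noindent $(*)$ \emph{For every window $(c-\mu,c]$, the principal submatrix of $H$ on the monomials $\bar f_J$, with $J\subset\Omega_l$ of weight $\sum_{s\in J}w_s$ in this window, is invertible.}
\vskip 3pt

Expand $H=H_0+\eps H_1+\eps^2H_2+\cdots$. For $k\geq 1$, the operator $H_k$ is the derivation induced by a matrix with zero diagonal, and $H_1=[A_l^+,N_-]+[A_l^-,N_+]$. The operator $H_0=A_l^+-A_l^--t$ is diagonal, and we denote by $H_0(J)$ its eigenvalue on $\bar f_J$. The entries of $A_l^+-A_l^-$ have the form $\theta,1-\theta$ along a short interval and $\theta,\theta'-\theta,1-\theta'$ along the long one. By the independence of the $\theta_s$, we have $H_0(J)=0$ if and only if $J$ is a union of exactly $t$ intervals. We call such sets $J$ \emph{neutral}.

A pair $(s,s')$ is \emph{good} if $s$ lies in the long interval, $s'$ lies in a short one, and they are neither both first nor both last in their intervals. Each of $A_l^-$ and $A_l^+$ takes different values on the two members of a good pair. Hence we can choose $N_\pm$ so that the entries $h_{ss'}$ and $h_{s's}$ of $H_1$ are general numbers for all good pairs, and all its other entries are zero.

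Fix a window. No $H_k$ has a non-zero entry between two neutral sets, because every interval has at least two elements. Suppose that $H_1$ leads in two steps from a neutral set $J$ to a neutral set $J''$. Each step moves one element between the long interval and a short one. The long interval has three elements, so the second step undoes the first on it. The second step must also repair the short interval left half filled by the first. Therefore $J''=J$. It follows that the Schur complement of the non-neutral block equals $-\eps^2\Delta+O(\eps^3)$, where $\Delta$ is diagonal with entries
$$\Delta_J=\sum\frac{h_{ss'}h_{s's}}{H_0(J')}.$$
The sum runs over the good pairs having exactly one member in $J$, for which the set $J'$ obtained by replacing this member by the other still has its weight in the window.

It remains to see that this sum is not empty. Since $1\leq t\leq e-1$, there is a short interval such that $J$ contains exactly one of it and the long interval. Let $\delta\in(-\mu,\mu)$ be the difference between the weights of equal positions in the two corresponding periods. By the list of positions given above, the differences $w_s-w_{s'}$ over the good pairs in these two intervals include $\delta-\mu$, $\delta$ and $\delta+\mu$. An exchange alters the weight of $J$ by $\pm(w_s-w_{s'})$, with a sign independent of the pair. The window contains one point of each coset of $\mu\mathbb Z$, at distance less than $\mu$ from the weight of $J$. So one of these three exchanges stays in the window. Thus $\Delta$ is invertible, and $(*)$ holds for general $\eps$.
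\end{proof}

\noindent\emph{Proof of Proposition \ref{trans}.} For a real number $x>0$, let $D_l$ be the diagonal operator $x^{\lambda_l}$. The sets of monomials $\{\lambda_l>c\}$ all have the same cardinality, and each is the unique set of that cardinality with maximal total $\lambda_l$-weight. By the Cauchy--Binet formula, each relevant minor of $M_nD_{n-1}M_{n-1}\cdots D_1M_1$ is a linear combination of real powers of $x$, whose leading coefficient is the product of the corresponding minors of the $M_l$. By Lemma \ref{single}, this operator is $(\lambda_0,\lambda_n)$-transverse for $x\gg0$.

Write $D_l=DD_l'$, where $D\in\mathcal G$ multiplies $\bar f_s$ by $x^{w_s}$ for $s<N$. Moving the factors $D_l'$ to the left only multiplies the operators $X_k$ by non-zero constants, and this is undone by conjugating with a rescaling of the $\bar\rho_k$. Diagonal factors do not affect transversality, so $M_nDM_{n-1}\cdots DM_1$ is transverse as well. In the expansion of this product, the terms containing two of the $X_l$ vanish. Moreover, $G_k$ commutes with $A_l^+$ for $k>l$ and with $A_l^-$ for $k<l$, since these matrices are scalar on $\Omega_k$. The product therefore equals $M(G)$ for $G:=G_nDG_{n-1}\cdots DG_1$. \hfill$\Box$

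\section{Admissible sections on a Tate curve}

We keep the integer $t$, fix $i$ with $i\mu\geq t$, and choose $G$ as in Proposition \ref{trans}. Let $K$ be the field of Hahn series with complex coefficients and real exponents. It is complete and algebraically closed, has residue field $\CC$, and contains a one-parameter group of elements $q^x$, $x\in\mathbb R$, with $\log|q^x|=x$. We take
$$E:=\mathbb G_m/q^{\mathbb Z},\qquad\partial:=Z\frac{d}{dZ},\qquad \tau:=\log|Z|,$$
where $Z$ is the coordinate on $\mathbb G_m$. By rigid GAGA, bundles on $E$ and their sections are the same as $q^{\mathbb Z}$-equivariant analytic bundles on $\mathbb G_m$ and their invariant sections. We cover $\mathbb G_m$ by the annuli $\bA_k:=\{|\tau-k|\leq\frac12\}$.

For $0\leq k\leq g$ put $\tau_k:=\frac12(k\mu-\eta)$, so that $\tau_{g-k}=-\tau_k$. Our marked points are $x_l:=q^{\tau_l}$, for $1\leq l\leq n$. By (\ref{eta}) we can fix a real number $a$ with
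\begin{equation}\label{a}
\tau_n<a<\min\Bigl\{\frac\eta2,\ w_*-\frac\eta2\Bigr\}.
\end{equation}
Then $2a<w_*$ and $\eta+2a<\frac12$. The annulus $\bB:=\{|\tau|\leq a\}$ contains all the points $x_l$.

\subsection{The bundles.} We let $R$ be free on $\bA_0$ with basis $f_1,\ldots,f_N$, and denote by $f_s^{(k)}$ the translated basis on $\bA_k$. On the circle $\tau=\frac12$ we set
$$Y:=q^{-1/2}Z,\qquad f_s^-:=q^{-w_s/2}f_s,\qquad f_s^+:=q^{w_{s+1}/2}\,Y^{\beta_s-2}f_{s+1}^{(1)},$$
and we glue by the rule $f_s^-=\sum_{s'}G_{s's}f_{s'}^+$. The resulting bundle has degree $\sum_s(2-\beta_s)=2N-e$. Note that $f_N=qZ^{-1}f_1^{(1)}$. Similarly, for $\alpha\in\mathbb R$, we let $\zeta$ be the line bundle of degree $t-2i$ with generator $1_\zeta$ on $\bA_0$ and gluing $1_\zeta=q^{\alpha}Y^{2i-t}1_\zeta^{(1)}$.

We measure sections on each circle by a logarithmic norm $\ell_\tau$. On functions it is the logarithm of the Gauss norm, $\ell_\tau(\sum c_jZ^j)=\max_j(\log|c_j|+j\tau)$. On $\bA_0$ we declare the basis $\{f_s,\rho_l\}$ orthogonal and set
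$$\ell_\tau(f_s):=w_s\tau,\qquad\ell_\tau(\rho_l):=2\tau_l\tau+|\tau-\tau_l|-\frac\eta2,\qquad\ell_\tau(1_\zeta):=\alpha\tau .$$
We extend this to the other annuli by translation, and to exterior and tensor products in the usual way. The definitions agree on the circle $\tau=\frac12$, because $G$ has complex entries and $\ell_{\pm1/2}(\rho_l)=\frac{1-\eta}{2}$. The \emph{slope} of a section is the derivative of $\ell_\tau$ with respect to $\tau$. On an annulus where a bundle has an orthogonal basis of constant slopes, $\ell_\tau$ of any non-zero analytic section is convex in $\tau$, being a maximum of affine functions.

\begin{lem}\label{gg}
The bundle $R$ is globally generated.
\end{lem}
\begin{proof}
By Serre duality, it suffices to show that $H^0(E,R^\vee\otimes P)=0$ for every line bundle $P$ of degree $1$. Such a $P$ is given by a gluing $1_P=cY^{-1}1_P^{(1)}$ with $c\in K^*$, and we norm it in the same way as $\zeta$. For a non-zero section, $\ell_\tau$ is periodic, and convex on $[-\frac12,\frac12]$. When a monomial in the basis dual to $\{f_s^-\}$ is rewritten in the basis dual to $\{f_{s'}^+\}$, its slope changes by $1+w_s-w_{s'+1}-\beta_{s'}$, where $s'=s$ if $\beta_{s'}=1$. This number is positive by (\ref{ineq}). So the slope of the section jumps upwards at $\tau=\frac12$, which contradicts periodicity.
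\end{proof}

\subsection{The sections.} The theta function $\vartheta(Z):=\prod_{k\geq0}(1-q^{-k}Z^{-1})\prod_{k\geq1}(1-q^{-k}Z)$ satisfies $\vartheta(qZ)=-Z\vartheta(Z)$. For $s$ of type $k$ we put
$$p_s:=1\ \text{ if }k=0,\qquad p_s:=\vartheta\Bigl(\frac{\theta_s-1}{\theta_s}\cdot\frac{Z}{x_k}\Bigr)\ \text{ if }1\leq k\leq n,\qquad p_s:=Z^{-1}\ \text{ if }k=g .$$
The product formula shows that $\log|p_s(x_l)|=\ell_{\tau_l}(p_s)$, and that
\begin{equation}\label{psi}
\psi_{ls}:=\frac{\partial p_s}{p_s}(x_l)\ \text{ has absolute value at most $1$ and residue }-\theta_l(s).
\end{equation}
The gluing matrices are Laurent polynomials, so each $f_s$ extends to a section of $R$ over $\mathbb G_m$. For $s\geq 1$ we define $\sigma_s$ to be the sum of all $q^{\mathbb Z}$-translates of $p_sf_s$. We define $\sigma_0$ to be the sum of all translates of $f_N$.

\begin{lem}\label{theta}
These series converge. For $|\tau|\leq a$ and $1\leq s\leq N$ the following hold:
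\begin{itemize}
\item[(a)] $\ell_\tau(\sigma_s-p_sf_s)<\ell_\tau(p_sf_s)-\eta$.
\item[(b)] Each of $\sigma_N-Z^{-1}f_N$, $\ \sigma_1-f_1$ and $\sigma_0-f_N-Z^{-1}f_1$ has $\ell_\tau<-\frac12(\eta+3a)$.
\item[(c)] $\ell_{1/2}(\sigma_s)\leq\ell_\tau(\sigma_s)+\frac12$.
\end{itemize}
Moreover, each of $\sigma_1$, $\sigma_N$ and $\sigma_0-f_N$ has $\ell_{1/2}\leq\frac\eta2$.
\end{lem}
\begin{proof}
Let $h$ be $p_sf_s$ or $f_N$. The inequalities (\ref{ineq}) and the slope computations below are symmetric under the substitution which replaces $\tau$ by $-\tau$, a weight $w$ by $1-w$, and a type $k$ by $g-k$. We therefore give each estimate on one side only.

On $\bA_j$ with $j\geq1$, the section $f_s$ is a sum of terms $cZ^{b-2j}f_{s'}^{(j)}$, where $b$ counts the gluings with $\beta=1$ that were used. Two such gluings never occur in succession. If $p_s$ is a theta function, then the first gluing has $\beta=0$, so $b\leq\lfloor j/2\rfloor$, and $p_s$ has slope at most $j$ on $\bA_j$. In the other cases $b\leq j$, and the scalar factor of $h$ has slope at most $0$. So $h$ always has slope at most $1-\lceil j/2\rceil$ on $\bA_j$. Thus $\ell_\tau(h)$ is non-increasing as $\tau$ moves away from $[-\frac12,\frac12]$, and it tends to $-\infty$. The series therefore converge, and in each estimate only the nearest omitted translate on either side has to be considered. The last assertion of the lemma follows at once.

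\vskip 3pt
(a) Let $s$ have type $k$. By (\ref{ineq}), the slope of $f_s$ on $\bA_{-1}$ is at least $2+w'$, where $w':=w_*$ if $k\geq1$ and $w':=-\eta$ if $k=0$. Using the functional equation of $\vartheta$, we obtain
$$\ell_{\tau-1}(h)-\ell_\tau(h)\leq-w_s\bigl(\tfrac12+\tau\bigr)-w'\bigl(\tfrac12-\tau\bigr)+
\begin{cases}2\tau-1,&k=0,\\ \tau+\tau_k,&1\leq k\leq n,\\ 2\tau,&k=g.\end{cases}$$
For $k=0$ this is less than $2\eta-1<-\eta$. For $k\geq 1$ we substitute $w_s\geq w_*+k\mu$, and the resulting bound increases with $\tau$. At $\tau=a$ it is at most $-w_*+a-\frac\eta2$ if $k\leq n$, and at most $-w_*-\eta+2a$ if $k=g$. Both numbers are less than $-\eta$ by (\ref{a}).

\vskip 3pt
(b) For $h=Z^{-1}f_N$ we have $\ell_{\mp1/2}(h)=\pm\frac\eta2$. Its slope is at least $1+w_*$ on $\bA_{-1}$ and equals $\eta-2$ on $\bA_1$. Since $w_*(\frac12-a)>\frac a2$, we get
$$\ell_{\tau-1}(h)<\frac{\eta-1+a}{2}\qquad\text{and}\qquad\ell_{\tau+1}(h)<-\frac\eta2-\frac12+a .$$
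Both bounds are less than $-\frac12(\eta+3a)$. The case of $\sigma_1$ is symmetric. For $\sigma_0$, the nearest omitted translates contribute $\ell_{\tau-1}(f_N)<\ell_{\tau-1}(Z^{-1}f_N)$ and $\ell_{\tau+1}(Z^{-1}f_1)<\ell_{\tau+1}(f_1)$.

\vskip 3pt
(c) By (a) we have $\ell_\tau(\sigma_s)=\ell_\tau(h)$, so we must bound $\ell_{1/2}(h)-\ell_\tau(h)$. This is at most $0$ if $k=g$, and at most $w_s(\frac12-\tau_k)$ if $k\leq n$. With $x:=(g-k)\mu$ we have $w_s\leq1-x$ and $-2\tau_k\leq x$. Hence $w_s(\frac12-\tau_k)\leq\frac12(1-x^2)\leq \frac12$.
\end{proof}

Every translate of $p_s$ is a monomial multiple of $p_s$, so the sections $f_s':=\sigma_s/p_s$ are analytic. By Lemma \ref{theta}(a) they form a basis of $R$ on $\bB$. In particular $\sigma_1,\ldots,\sigma_N$ form a basis at each $x_l$. We are thus in the situation of Section 1, with $1_\zeta$ as the local generator of $\zeta$. We now estimate the sections $b_l$ and $v_l$ defined there.

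\begin{lem}\label{bv}
{\rm (a)} Let $\tau_n<|\tau|\leq a$ and $\kappa:=(1-\eta)\tau-2\tau|\tau|$, so that $|\kappa|<\frac\eta2$. Expand $b_l$ or $v_l$ as $\sum_s h_sf_s$. Then $\ell_\tau(h_sf_s)-\ell_\tau(\rho_l)$ is at most $\frac\eta2+\kappa$ for $s=N$, at most $\frac\eta2-\kappa$ for $s=1$, and at most $0$ for all other $s$.

\noindent{\rm (b)} Both $\ell_{1/2}(b_l-f_N)$ and $\ell_{1/2}(v_l)$ are less than $\ell_{1/2}(f_N)=\ell_{1/2}(\rho_l)=\frac{1-\eta}{2}$.
\end{lem}
\begin{proof}
Write $\sigma_0-Z\sigma_N-Z^{-1}\sigma_1=\sum_{s=1}^N\chi_s\sigma_s$. By Lemma \ref{theta}(a) and (b), we have $\ell_\tau(\chi_s\sigma_s)<-\frac12(\eta+a)$ on $\bB$. The function $\chi_sp_s$ is analytic on $\bB$, and $p_s$ attains its Gauss norm at $x_l$. So the values of $\chi_s$ and $\partial\chi_s$ at $x_l$ are bounded by the Gauss norm of $\chi_s$ on the circle $\tau=\tau_l$. Consequently
$$b_l=\sigma_0-x_l\sigma_N-x_l^{-1}\sigma_1+\cdots,\qquad v_l=x_l\sigma_N-x_l^{-1}\sigma_1+\cdots,$$
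where the dots stand for sums of terms $c\,\sigma_s$ with $c\in K$, $s\geq 1$ and $\ell_{\tau_l}(c\,\sigma_s)<-\frac12(\eta+a)$. Part (b) now follows from Lemma \ref{theta}(c) and the last assertion of that lemma, since $a+\frac\eta2<\frac{1-\eta}{2}$.

On $\bB$ the sections $\sigma_s$ with $s\geq 1$ have slopes in $[-1,1]$, while $\ell_\tau(\rho_l)\geq|\tau-\tau_l|-\frac12(\eta+a)$. So the dotted terms have $\ell_\tau\leq\ell_\tau(\rho_l)$. By Lemma \ref{theta}(b), the same holds for the error made in replacing $\sigma_0$, $x_l\sigma_N$, $x_l^{-1}\sigma_1$ by $f_N+Z^{-1}f_1$, $x_lZ^{-1}f_N$, $x_l^{-1}f_1$. For the remaining terms in $f_N$ and in $f_1$, the difference $\ell_\tau-\ell_\tau(\rho_l)$ is at most
$$\frac\eta2+\min\{\tau,\tau_l\}-\eta\tau-2\tau_l\tau\qquad\text{and}\qquad\frac\eta2-\max\{\tau,\tau_l\}+\eta\tau-2\tau_l\tau$$
respectively. As $|\tau_l|\leq|\tau|<\frac12$, these are at most $\frac\eta2+\kappa$ and $\frac\eta2-\kappa$.
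\end{proof}

\subsection{Removing the polar conditions.} For $I\subset\{1,\ldots,N\}$ write $f_I:=\bigwedge_{s\in I}f_s$. We define commuting operators $\nabla_1,\ldots,\nabla_n$ on sections of $\bw R\otimes\zeta$ over $\bA_0$ by
$$\nabla_l(hf_I\otimes1_\zeta):=\Bigl(\partial h-\sum_{s\in I}\psi_{ls}h\Bigr)f_I\otimes1_\zeta .$$
For $S\subset\{1,\ldots,n\}$ and $l\in S$ put
$$m_S:=\prod_{k\in S}\frac{Z}{(Z-x_k)^2},\qquad c_{l,S}:=\sum_{k\in S\setminus\{l\}}\frac{x_k+x_l}{x_k-x_l}.$$
Then $|c_{l,S}|\leq1$, and at $x_l$ the function $m_S$ is a constant multiple of $z^{-2}(1+c_{l,S}z+\cdots)$. The analytic sections of $\bw^iQ\otimes\zeta$ on a subannulus of $\bA_0$ are the sums of terms $m_S\rho_S\wedge y$, with $y$ an analytic section of $\bw^{i-|S|}R\otimes\zeta$. We set
$$T(m_S\rho_S\wedge y):=m_S\sum_{S'\subset S}\Bigl(\bigwedge_{l\in S}u_{l,S'}\Bigr)\wedge\prod_{l\in S'}(\nabla_l+c_{l,S})\,y,\qquad
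u_{l,S'}:=\begin{cases}-2b_l,&l\in S',\\ \rho_l+v_l,&l\notin S'.\end{cases}$$
The operator $T-1$ lowers $|S|$. Hence $T$ is invertible on analytic sections over each of the two annuli $\tau_n<|\tau|\leq\frac12$. On $\bB$ we define $\nabla_l'$ and $T'$ by the same formulas, with the basis $\{f_s'\}$ in place of $\{f_s\}$.

\begin{lem}\label{gauge}
Every admissible section over $\bB$ equals $T'y'$ for some analytic section $y'$ of $\bw^iQ\otimes\zeta$ over $\bB$.
\end{lem}
\begin{proof}
It suffices to show that each $T'(m_S\rho_S\wedge y)$ is admissible, for then Lemma \ref{top}, whose proof is local, allows us to conclude by descending induction on $S$. At $x_l$ with $l\notin S$ the expansion has no pole. Let $l\in S$, and group the terms indexed by $S'$ and $S'\cup\{l\}$, where $l\notin S'$. Up to a constant, their sum has the form
$$z^{-2}(1+cz+\cdots)\Bigl((\rho_l+v_l)\wedge\Xi\wedge\tilde y-2b_l\wedge\Xi\wedge(\nabla_l'+c)\tilde y\Bigr),$$
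where $c=c_{l,S}$, the section $\tilde y$ is analytic, and $\Xi$ is the product of the $u_{k,S'}$ with $k\in S\setminus\{l\}$. Expand $\tilde y=y_0+zy_1+\cdots$ and $\Xi=\Xi_0+z\Xi_1+\cdots$ with coefficients in $\bw U$. By the choice of $\psi_{ls}$, the sections $\nabla_l'(\sigma_I\otimes 1_\zeta)$ vanish at $x_l$, so $\nabla_l'\tilde y$ takes the value $y_1$ there. Since $b_l=zv_l+\cdots$, the polar part is
$$z^{-2}(\rho_l+v_l)\wedge\Xi_0\wedge y_0+z^{-1}\Bigl((\rho_l-v_l)\wedge\Xi_0\wedge(y_1+cy_0)+(\rho_l+v_l)\wedge\Xi_1\wedge y_0\Bigr).$$
Finally, $b_k-b_l\in U$ for all $k$, so $\Xi_1$ is divisible by $v_l$. Hence $(\rho_l+v_l)\wedge\Xi_1=(\rho_l-v_l)\wedge\Xi_1$, and the expansion lies in $\cL_l$.
\end{proof}

\begin{lem}\label{compare}
On each circle with $\tau_n<|\tau|\leq a$, the operator $T^{-1}T'$ preserves $\ell_\tau$.
\end{lem}
\begin{proof}
The operator $T$, and hence $T^{-1}=\sum_j(1-T)^j$, is a finite sum of composites of operators of two kinds. Those of the first kind have norm at most $1$ and preserve the line bundle spanned by each monomial $\rho_S\wedge f_I\otimes 1_\zeta$. Those of the second kind replace a factor $\rho_l$ by one component $h_sf_s$ of $b_l$ or $v_l$. A non-zero composite inserts each of $f_1$ and $f_N$ at most once. By Lemma \ref{bv}(a), it has norm at most $\exp(\eta)$.

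By Lemma \ref{theta}(a), the change of basis from $\{f_s\}$ to $\{f_s'\}$ differs from the identity by an operator of norm less than $\exp(-\eta)$. So each difference $\prod_{l\in S'}(\nabla_l'+c_{l,S})-\prod_{l\in S'}(\nabla_l+c_{l,S})$ also has norm less than $\exp(-\eta)$. Now $T^{-1}(T'-T)$ is a finite sum of terms in which such a difference, conjugated by $m_S$, is applied first and is followed by a composite as above. Therefore $T^{-1}T'-1$ has norm less than $1$.
\end{proof}

\begin{prop}\label{none}
For general $\alpha\in\mathbb R$, the bundle $\bw^iQ\otimes\zeta$ has no non-zero admissible section on $E$.
\end{prop}
\begin{proof}
We take $\alpha$ outside the group generated by $1$, the $w_s$ and the $2\tau_l$, so that no monomial below has slope zero. Suppose that $\omega\neq0$ is admissible.

\vskip 3pt

{\em Step 1. The maximum principle.} By Lemma \ref{gauge}, we can write $\omega=T'y'$ on $\bB$. On the annuli $\tau_n<|\tau|\leq\frac12$ we write $\omega=Ty$. By Lemma \ref{compare}, the functions $\ell_\tau(y')$ and $\ell_\tau(y)$ patch to a function $\Phi$ on $[-\frac12,\frac12]$. The basis $\{f_s,\ m_{\{l\}}\rho_l\}$ of $Q$ has constant slopes on $\bA_0$. So $\Phi$ is locally convex, hence convex, and it is not constant by the choice of $\alpha$.

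By Lemma \ref{bv}(b), the unipotent operator $T$ has norm at most $1$ on the circles $\tau=\pm\frac12$, so it is an isometry there. After rescaling $\omega$, we get $\Phi(\pm\frac12)=\ell_{1/2}(\omega)=0$. Then $\Phi<0$ on $(-\frac12,\frac12)$. It follows that the monomials of $y$ which attain the norm at $\tau=\frac12$ have positive slope, and those which attain it at $\tau=-\frac12$ have negative slope.

\vskip 3pt

{\em Step 2. Reduction to the residue field.} We work on the circle $\tau=\frac12$ and trivialize $\zeta$ by $q^{-\alpha/2}1_\zeta$. Let $y^-\in(\bw^iW)[Y^{\pm1}]$ be the reduction of $y$ in the orthonormal basis $\{f_s^-,\ q^{-w_N/2}\rho_l\}$. Let $y^+$ be the reduction, in the basis $\{f_s^+,\ q^{-w_N/2}\rho_l\}$, of the translate of $y$ from the circle $\tau=-\frac12$. Both are non-zero.

By Lemma \ref{bv}(b), the sections $q^{-w_N/2}b_l$ and $q^{-w_N/2}v_l$ reduce to $\bar f_N$ and $0$ in either basis. So the reductions of $\omega$ in the two bases are $(1-2\sum_lX_l\mathcal D_l^{\pm})y^{\pm}$, where $\mathcal D_l^{\pm}$ is the reduction of $m_S(\nabla_l+c_{l,S})m_S^{-1}$ on the $\rho_S$-component, for $l\in S$. The function $\partial m_S/m_S$ reduces to $\mp|S|$ at $\tau=\pm\frac12$. Using (\ref{psi}) and the gluing formulas, we find on the coefficient of $\bar\rho_S\wedge\bar f_I$, where $|S|+|I|=i$, that
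\begin{align*}
\mathcal D_l^-&=\partial+\bar c_{l,S}+|S|+A_l^-,\\
\mathcal D_l^+&=\partial+\bar c_{l,S}-|S|+\sum_{s\in I}\bigl(\theta_l(s+1)+\beta_s-2\bigr)+2i-t=\partial+\bar c_{l,S}+|S|+A_l^+-t .
\end{align*}
The two reductions of $\omega$ differ by $G$, which commutes with $\partial+\bar c_{l,S}+|S|$. Terms containing two of the $X_l$ vanish, so
$$y^+=\Bigl(1+2\sum_lX_l\mathcal D_l^+\Bigr)\,G\,\Bigl(1-2\sum_lX_l\mathcal D_l^-\Bigr)y^-=M(G)\,y^- .$$

\vskip 3pt

{\em Step 3. Comparison of slopes.} Just below $\tau=\frac12$, the sections $f_s^-$, $\rho_l$ and $1_\zeta$ have slopes $\lambda_0(\bar f_s)$, $\lambda_0(\bar\rho_l)$ and $\alpha$. Just above $\tau=\frac12$, the sections $f_s^+$, $\rho_l$ and $1_\zeta$ have slopes $\lambda_n(\bar f_s)+\mu-2$, $\lambda_n(\bar\rho_l)+\mu-2$ and $\alpha+2i-t$. Let $y_j^{\pm}$ be the coefficient of $Y^j$ in $y^{\pm}$. By Step 1, every monomial of $y_j^-$ satisfies $\lambda_0>-j-\alpha$, and every monomial of $y_j^+=M(G)y_j^-$ satisfies
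$$\lambda_n<-j-\alpha-(i\mu-t)\leq-j-\alpha .$$
Since $M(G)$ is $(\lambda_0,\lambda_n)$-transverse, we conclude that $y_j^-=0$ for all $j$. This contradicts $y^-\neq0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.} We verify (\ref{van}) for a given $1\leq i\leq r-1$. Put $t:=\lfloor i\mu\rfloor$, so that $0\leq t\leq e-1$. If $t\geq1$, the hypotheses of Proposition \ref{cusp} hold by Lemma \ref{gg} and Proposition \ref{none}.

If $t=0$, we take for $R$ any semistable bundle of rank $N$ and degree $2N-e$ on an elliptic curve, with general sections $\sigma_s$. Its slope lies strictly between $1$ and $2$, so it is globally generated. Let $\zeta$ be general of degree $-2i$. Each bundle $\bw^{i-|S|}R\otimes\zeta(2\sum_{l\in S}x_l)$ is then a general twist of a semistable bundle, of slope at most $0$, and so has no sections \cite{At}. By Lemma \ref{top} there are no non-zero admissible sections, and Proposition \ref{cusp} applies again.

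The last sentence of the theorem follows from the inequality $e\lceil\frac{g-1}{e}\rceil\leq g+e-2$. \hfill$\Box$

\begin{rmk}
The factor two in (\ref{hyp}) has a concrete source. A period contains about $\frac re$ indices. About $g$ of them carry the parameters $\theta_s$ used in Lemma \ref{single}. About $g$ more, those whose weight is within $\eta$ of an integer, are kept free of parameters in order to obtain the margin $\eta$ in Lemma \ref{theta}(a), which Lemma \ref{compare} uses in full.
\end{rmk}

\end{document}
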